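\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remk}{Remark}[section]

\newcommand{\MM}{\mathbb M^{2\times 2}}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cof}{\operatorname{cof}}
\numberwithin{equation}{section}

\begin{document}

\title[Ill-posedness of polyconvex gradient flows]{An elementary proof of ill-posedness for polyconvex gradient flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Yan's theorem that the gradient flow of a smooth strongly polyconvex energy on $\MM$ can have Lipschitz weak solutions, with fixed smooth data, whose weak* limit is not a weak solution. The integrand is built on a centrally symmetric $T_6$-configuration and has the same constant Hessian near all six points. Polyconvexity is read off from a $3\times3$ table, and the open set needed for convex integration is given by a formula.
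\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded Lipschitz domain and let $\MM$ denote the real $2\times2$ matrices, with the Euclidean inner product $\langle\cdot,\cdot\rangle$. A function $F\colon\MM\to\R$ is called smooth and \emph{strongly polyconvex} if
\begin{equation}\label{poly}
F(A)=\frac\nu2|A|^2+G(A,\det A)
\end{equation}
with $\nu>0$ and $G$ smooth and convex on $\MM\times\R$. For $T>0$, the $L^2$ gradient flow of the energy $\int_\Omega F(Du)\,dx$ with datum $u_0\colon\bar\Omega\to\R^2$ is the problem
\begin{equation}\label{ibvp}
\begin{cases}
u_t=\dv DF(Du)&\text{in }\Omega_T=\Omega\times(0,T),\\
u=u_0&\text{on }(\Omega\times\{0\})\cup(\partial\Omega\times(0,T)).
\end{cases}
\end{equation}
Here $D$ acts on functions of $(x,t)$ in the space variables only, and the divergence of a matrix is taken row by row. A \emph{Lipschitz weak solution} is a map $u\in W^{1,\infty}(\Omega_T;\R^2)$ that satisfies the equation in the sense of distributions and takes the data pointwise.

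Minimizers of such energies are partially regular by the work of Evans \cite{Ev}, but critical points need not be. M\"uller and \v Sver\'ak \cite{MS} found Lipschitz, nowhere $C^1$ critical points for a strongly quasiconvex $F$, and Sz\'ekelyhidi \cite{Sz} found them for a strongly polyconvex $F$. M\"uller, Rieger and \v Sver\'ak \cite{MRS} obtained irregular solutions of the parabolic system with a small forcing term. The unforced problem \eqref{ibvp} was treated by Yan \cite{Y1,Y2}. Our purpose is to give a simple proof of his result \cite[Theorem 1.1]{Y2}, which we state as follows.

\begin{thm}\label{main}
There are a smooth strongly polyconvex function $F$ on $\MM$ and a linear map $u_0$ such that, for every $\Omega$ and $T$, problem \eqref{ibvp} has a sequence of Lipschitz weak solutions converging weakly* in $W^{1,\infty}(\Omega_T;\R^2)$ to a function that is not a weak solution.
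\end{thm}

The proof in \cite{Y2} finds a special $T_5$-configuration by linear programming. It then perturbs the configuration by the implicit function theorem, checks by computer that certain $20\times20$ Jacobians and related rational functions do not vanish identically, and applies the existence theory of \cite{Y1}. Nowhere $C^1$ solutions and higher dimensions were studied in \cite{Y3,Y4}. The simplest earlier approach that we know is that of Guo, Kim and Yan \cite{GKY}, who showed that the extra constraints imposed on the configurations in \cite{Y1,Y2} are unnecessary. Their proof still passes through a general openness hypothesis, Condition $O_N$, whose verification requires a long nondegeneracy analysis.

Two choices allow us to omit that analysis and all machine computation. First, we use six matrices $\pm A_1,\pm A_2,\pm A_3$. The symmetry makes the configuration close up automatically and reduces polyconvexity to a $3\times3$ table. Second, we make $D^2F$ equal to four times the identity near all six matrices. The flow then becomes a heat equation whose source is the divergence of a field with six values. The maps that describe lamination become affine, so openness is immediate.

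We use no result from the papers above, but we do use several of their ideas. The role of $T_N$-configurations comes from \cite{MS,KMS,Sz}, and the reduction of polyconvexity to finitely many strict inequalities is from \cite{Sz}. The freedom to adjust the Hessians at the points of a configuration is used in \cite{MS,Sz,Y2}, where they are chosen generically. Writing $u$ as a divergence goes back to \cite{Zh,KY}. Taking a union of segments as the open set follows \cite{Y1,Y2}, and the admissible directions and localized plane waves are essentially those of \cite{GKY}. The final Baire category argument is standard; see \cite{DM,Ki,DS}.

\section{A symmetric $T_6$-configuration}

Let $e_1,e_2,e_3$ be the standard basis of $\R^3$ and put $e_{j+3}=-e_j$. Indices are taken modulo $6$. Define points of $\R^3$ by
\begin{equation}\label{hex}
p^1=(-1,-1,-1),\qquad p^{j+1}=p^j+2e_j,\qquad \xi^j=p^j+3e_j
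\end{equation}
(see Figure \ref{fig}). Thus $p^{j+3}=-p^j$, $\xi^{j+3}=-\xi^j$, and
\[
\xi^1=(2,-1,-1),\qquad \xi^2=(1,2,-1),\qquad \xi^3=(1,1,2).
\]
Note that $|p^j|^2=3$ and $|\xi^j|^2=6$ for every $j$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.7]
\foreach \j in {1,...,6}{
\begin{scope}[rotate={60*(\j-1)}]
\draw[thick] (-1,-1.732)--(2,-1.732);
\fill (2,-1.732) circle (0.08);
\node at (2.4,-2.05) {$\xi^{\j}$};
\node at (-0.72,-1.25) {$p^{\j}$};
\end{scope}}
\end{tikzpicture}
\caption{The points \eqref{hex}, viewed along $(1,-1,1)$.}
\label{fig}
\end{figure}

Define linear maps $\cA,\cB\colon\R^3\to\MM$ by
\[
\cA\xi=\begin{pmatrix}\xi_1+2\xi_3&2\xi_3\\2\xi_3&\xi_2+2\xi_3\end{pmatrix},\qquad
\cB\xi=\begin{pmatrix}3\xi_2-5\xi_3&2\xi_1+5\xi_3\\-2\xi_2+5\xi_3&-2\xi_1-5\xi_3\end{pmatrix}.
\]
Let $n_1=(1,0)$, $n_2=(0,1)$, $n_3=(1,1)/\sqrt2$ and $n_{j+3}=n_j$. By inspection,
\begin{equation}\label{cone}
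\cA e_j\text{ is a multiple of }n_j\otimes n_j,\qquad (\cB e_j)n_j=0 .
\end{equation}
Set $A_j=\cA\xi^j$ and $B_j=\cB\xi^j$. In the language of \cite{GKY}, \eqref{hex} and \eqref{cone} say that the pairs $(A_j,B_j)$ form a $\mathcal T_6$-configuration. We have
\begin{align*}
A_1&=\begin{pmatrix}0&-2\\-2&-3\end{pmatrix},&
A_2&=\begin{pmatrix}-1&-2\\-2&0\end{pmatrix},&
A_3&=\begin{pmatrix}5&4\\4&5\end{pmatrix},\\
B_1&=\begin{pmatrix}2&-1\\-3&1\end{pmatrix},&
B_2&=\begin{pmatrix}11&-3\\-9&3\end{pmatrix},&
B_3&=\begin{pmatrix}-7&12\\8&-12\end{pmatrix}.
\end{align*}

Write $\tilde A_j=(A_j,\det A_j)$, and let
$\cof A=\left(\begin{smallmatrix}a_{22}&-a_{21}\\-a_{12}&a_{11}\end{smallmatrix}\right)$
be the gradient of $\det$ at $A$. Choose
\[
(d_1,d_2,d_3)=(0,\,2,\,-3),\qquad (c_1,c_2,c_3)=(14.6,\;0,\;6.3),
\]
with $d_{j+3}=d_j$ and $c_{j+3}=c_j$, and define
\[
Q_j=B_j-d_j\cof A_j,\qquad \ell_j(A,s)=\langle Q_j,A\rangle+d_js+c_j .
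\]

\begin{pro}\label{table}
If $i\ne j$, then $\ell_j(\tilde A_j)>\ell_i(\tilde A_j)$.
\end{pro}

\begin{proof}
The determinants of $A_1,A_2,A_3$ are $-4,-4,9$, and
\[
Q_1=\begin{pmatrix}2&-1\\-3&1\end{pmatrix},\qquad
Q_2=\begin{pmatrix}11&-7\\-13&5\end{pmatrix},\qquad
Q_3=\begin{pmatrix}8&0\\-4&3\end{pmatrix}.
\]
Since $Q_{i+3}=-Q_i$ and $A_{j+3}=-A_j$, it suffices to consider $j\in\{1,2,3\}$. The larger of $\ell_i(\tilde A_j)$ and $\ell_{i+3}(\tilde A_j)$ is
\[
m_{ij}=|\langle Q_i,A_j\rangle|+d_i\det A_j+c_i .
\]
With $i,j\in\{1,2,3\}$ labelling rows and columns respectively,
\[
\big(\langle Q_i,A_j\rangle\big)=\begin{pmatrix}5&6&-1\\25&29&0\\-1&0&39\end{pmatrix},\qquad
(m_{ij})=\begin{pmatrix}\mathbf{19.6}&20.6&15.6\\17&\mathbf{21}&18\\19.3&18.3&\mathbf{18.3}\end{pmatrix}.
\]
The first matrix has positive diagonal, so $m_{jj}=\ell_j(\tilde A_j)>\ell_{j+3}(\tilde A_j)$. In each column of the second matrix, the diagonal entry is strictly the largest. This gives the remaining inequalities.
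\end{proof}

\section{The polyconvex function $F$}

\begin{pro}\label{F}
There are a smooth strongly polyconvex function $F$ and a number $r>0$ such that, for all $j$,
\begin{equation}\label{DF}
DF(A_j+E)=B_j+4E\qquad\text{whenever }|E|\le r .
\end{equation}
\end{pro}

\begin{proof}
Let $0<\nu<1$. Since $|d_j|\le3$ and $|\det E|\le\frac12|E|^2$, the quadratic form
\[
q_j(E)=\Big(2-\frac\nu2\Big)|E|^2-d_j\det E
\]
is positive definite and $q_j(E)\le4|E|^2$. In particular, $\sqrt{q_j}$ is a norm. Let $\theta(\tau)=\tau^2$ for $0\le\tau\le\nu$ and $\theta(\tau)=2\nu\tau-\nu^2$ for $\tau\ge\nu$. This function is convex and increasing, and $0\le\theta(\tau)\le2\nu\tau$. Put
\[
g_j(A,s)=\ell_j(A,s)+\frac\nu2\big(|A-A_j|^2-|A|^2\big)+\theta\Big(\sqrt{q_j(A-A_j)}\Big).
\]
The first two terms are affine and the third is convex, so $g_j$ is convex. Also $g_j\to\ell_j$ pointwise as $\nu\to0$. By Proposition \ref{table}, we can fix $\nu$ so small that $g_j(\tilde A_j)>g_i(\tilde A_j)$ for all $i\ne j$.

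Near $\tilde A_j$, the convex function $G_0=\max_i g_i$ therefore equals $g_j$, which is a quadratic polynomial there. Let $G$ be the convolution of $G_0$ with a nonnegative even mollifier of small support. Then $G$ is smooth and convex. Such a convolution changes a quadratic polynomial only by a constant, so $G-g_j$ is constant near $\tilde A_j$.

Define $F$ by \eqref{poly}. For $A$ near $A_j$,
\[
F(A)=\text{const}+\langle Q_j,A\rangle+d_j\det A+2|A-A_j|^2-d_j\det(A-A_j).
\]
As $\cof$ is linear, $DF(A)=Q_j+d_j\cof A_j+4(A-A_j)$, which is \eqref{DF}.
\end{proof}

We fix these $F$ and $r$, and set
\[
u_0(x)=(\cA p^1)x,\qquad \cC=\cB-4\cA .
\]
To a potential $v\colon\Omega_T\to\R^3$ we associate
\begin{equation}\label{pot}
u_v=u_0+\dv(\cC v),\qquad \xi_v=p^1+v_t-4\Delta v,\qquad E_v=Du_v-\cA\xi_v,
\end{equation}
with derivatives in the sense of distributions, and we write $z_v=(\xi_v,E_v)$.

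\begin{lem}\label{reduce}
Suppose that $u_v$ is Lipschitz and that, almost everywhere, $\xi_v\in\{\xi^1,\dots,\xi^6\}$ and $|E_v|\le r$. Then $\partial_tu_v=\dv DF(Du_v)$ in the sense of distributions.
\end{lem}

\begin{proof}
By \eqref{pot}, $\partial_tu_v-4\Delta u_v=\dv(\cC\xi_v)$, that is,
$\partial_tu_v=\dv(\cB\xi_v+4E_v)$. Where $\xi_v=\xi^j$ we have $Du_v=A_j+E_v$, so $\cB\xi_v+4E_v=DF(Du_v)$ by \eqref{DF}.
\end{proof}

\section{The open set $\Sigma$}

We shall see in \eqref{wave} that a plane wave with normal $n_j$ which moves $\xi_v$ by $\eta\in\R^3$ moves $E_v$ by approximately
\[
N_j\eta=-\tfrac14\big((\cC\eta)n_j\big)\otimes n_j-\cA\eta .
\]
The map $N_j\colon\R^3\to\MM$ is linear, and \eqref{cone} gives
\begin{equation}\label{kernel}
N_je_j=\big((\cA e_j)n_j\big)\otimes n_j-\cA e_j=0 .
\end{equation}
For $\lambda>0$, define an affine map of $\R^3\times\MM$ by
\[
S_j^\lambda(\xi,E)=(\xi,E)+(\lambda-1)\big(\xi-\xi^j,\;N_j(\xi-\xi^j)\big).
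\]
It multiplies $\xi-\xi^j$ by $\lambda$ and preserves $E-N_j\xi$. Hence it is a bijection, with inverse $S_j^{1/\lambda}$.

We use the following norms on $\R^3$, each of which dominates $|y|$:
\[
\|y\|_j=|y\cdot e_{j-1}|+5\,|y\cdot e_{j-2}|+25\,|y\cdot e_j| .
\]
The weights are chosen so that
\begin{equation}\label{norms}
\|y\|_{j+1}=|y\cdot e_j|+5\|y'\|_j,\qquad\text{where }y'=y-(y\cdot e_j)e_j .
\end{equation}

\begin{defn}
Fix $L\ge4r$ such that $3|N_jy|\le L|y|$ for all $j$ and $y$. Let
\[
U_j=\{(p^j+y,E):\ |E|+L\|y\|_j<r\},\qquad U=\bigcup_{j=1}^6U_j .
\]
For $0<\mu\le1$, let
\[
\Sigma_\mu=\bigcup_{j=1}^6\ \bigcup_{0<\lambda<\mu}S_j^\lambda(U_j),\qquad \Sigma=\Sigma_1 .
\]
\end{defn}

All these sets are open, because the $S_j^\lambda$ are affine bijections. Note that $|y|<1/4$ in the definition of $U_j$. Let $\Gamma\subset\R^3$ be the convex hull of $\xi^1,\dots,\xi^6$ and the ball $\{|\xi|\le2\}$; it is compact. Put
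\[
\phi(\xi)=6-|\xi|^2 .
\]
By strict convexity of $|\xi|^2$, we have $0\le\phi\le6$ on $\Gamma$, and the only zeros of $\phi$ in $\Gamma$ are $\xi^1,\dots,\xi^6$.

\begin{pro}\label{open}
{\rm(a)} $U\subset\Sigma_{1/2}\subset\Sigma$.

{\rm(b)} If $(\xi,E)\in\Sigma$, then $\xi\in\Gamma$, $\phi(\xi)>0$ and $|E|<r$.
\end{pro}

\begin{proof}
(a) Let $z=(p^{j+1}+y,E)\in U_{j+1}$. Write $y=ae_j+y'$ with $y'\perp e_j$. Then $|a|<1/4$, so $\rho=3/(1-a)$ lies in $(2,4)$. Since $p^{j+1}+y-\xi^j=(a-1)e_j+y'$, we obtain from \eqref{hex} and \eqref{kernel} that
\[
S_j^\rho z=\big(p^j+\rho y',\;E+(\rho-1)N_jy'\big).
\]
By the choice of $L$ and \eqref{norms},
\[
|E+(\rho-1)N_jy'|+L\|\rho y'\|_j\le|E|+5L\|y'\|_j\le|E|+L\|y\|_{j+1}<r .
\]
Thus $S_j^\rho z\in U_j$, and $z\in S_j^{1/\rho}(U_j)\subset\Sigma_{1/2}$.

(b) Let $(p^j+y,E)\in U_j$ and $0<\lambda<1$. By \eqref{hex} and \eqref{kernel},
\[
S_j^\lambda(p^j+y,E)=\big(\lambda(p^j+y)+(1-\lambda)\xi^j,\;E+(\lambda-1)N_jy\big).
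\]
Since $|p^j+y|<\sqrt3+\frac14<2$, the first component lies in $\Gamma$ and has norm less than $\sqrt6$. The second has norm at most $|E|+L\|y\|_j<r$.
\end{proof}

\section{Convex integration and the proof of Theorem \ref{main}}

Our class of subsolutions is
\[
\cV=\big\{v\in C_c^\infty(\Omega_T;\R^3):\ z_v(\Omega_T)\subset\Sigma,\ \ \|Dv_t\|_\infty<1\big\}.
\]
We measure the failure of $\xi_v$ to take its values in $\{\xi^1,\dots,\xi^6\}$ by
\[
J(v)=\int_{\Omega_T}\phi(\xi_v)\,dx\,dt .
\]

\begin{lem}\label{step}
Let $v\in\cV$, $\delta>0$ and $0<\mu\le1$, and let $O\subset\Omega_T$ be an open set with $z_v(O)\subset\Sigma_\mu$. Then there are $\tilde v\in\cV$ and an open set $\tilde O\subset O$ such that $\tilde v-v\in C_c^\infty(O;\R^3)$, $\|\tilde v-v\|_\infty<\delta$, and
\[
z_{\tilde v}(\tilde O)\subset U,\qquad|\tilde O|\le\mu|O|,\qquad\int_{O\setminus\tilde O}\phi(\xi_{\tilde v})<\delta .
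\]
\end{lem}

\begin{proof}
Let $\gamma>0$. The open sets $O\cap z_v^{-1}(S_j^\lambda(U_j))$ with $0<\lambda<\mu$ cover $O$. Using a fine grid, choose finitely many disjoint open cubes $R$, each with closure in one of these sets, which cover $O$ up to a set of measure less than $\gamma$.

Fix such a cube $R$, with its $j$ and $\lambda$. The smooth map $\zeta=S_j^{1/\lambda}\circ z_v$ sends $\bar R$ into $U_j$. Write its first component as $\xi^j+\eta(x,t)$. Then $|\eta|\le 2+\sqrt6<5$, and
\begin{equation}\label{line}
S_j^s\zeta=z_v+(s-\lambda)(\eta,N_j\eta)\qquad\text{for all }s>0 .
\end{equation}
Choose a smooth $1$-periodic function $h\colon\R\to(0,1]$ and an open interval $I\subset(0,1)$ such that
\[
\int_0^1h=\lambda,\qquad h=1\text{ on }I,\qquad\int_{(0,1)\setminus I}h<\gamma .
\]
Note that $|I|<\lambda$. Let $H$ be a periodic function with $H''=h-\lambda$. Let $\chi\in C_c^\infty(R;[0,1])$ equal $1$ on an open cube $R'$ with $|R\setminus R'|<\gamma|R|$. For $\epsilon>0$, put
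\[
w=-\frac{\epsilon^2}4\,H\Big(\frac{n_j\cdot x}\epsilon\Big)\chi\,\eta,\qquad
h_\epsilon=h\Big(\frac{n_j\cdot x}\epsilon\Big),\qquad
s_\epsilon=\lambda+\chi\,(h_\epsilon-\lambda).
\]
Then $w$, $w_t$ and $Dw_t$ are $O(\epsilon)$ uniformly. So is every term of $D^2w$ except the one in which both derivatives fall on $H$. Hence
\begin{align*}
w_t-4\Delta w&=(s_\epsilon-\lambda)\eta+O(\epsilon),\\
D\dv(\cC w)&=-\tfrac14(s_\epsilon-\lambda)\big((\cC\eta)n_j\big)\otimes n_j+O(\epsilon).
\end{align*}
By \eqref{pot} and \eqref{line}, uniformly on $\bar R$,
\begin{equation}\label{wave}
z_{v+w}=z_v+(s_\epsilon-\lambda)(\eta,N_j\eta)+O(\epsilon)=S_j^{s_\epsilon}\zeta+O(\epsilon).
\end{equation}
The main term lies in the compact set
\[
\{S_j^s\zeta(x,t):\ (x,t)\in\bar R,\ \min h\le s\le1\}.
\]
This set is independent of $\epsilon$ and is contained in $\Sigma$; for $s=1$ we use Proposition \ref{open}(a). Thus $z_{v+w}(\bar R)\subset\Sigma$ for small $\epsilon$.

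Consider the open set $\tilde R=\{(x,t)\in R':\ n_j\cdot x/\epsilon\in I+\mathbb Z\}$. On it $s_\epsilon=1$, so $z_{v+w}=\zeta+O(\epsilon)\in U_j$ for small $\epsilon$. By periodicity, $|\tilde R|\to|I||R'|<\mu|R|$ as $\epsilon\to0$.

On $R'$ we have $s_\epsilon=h_\epsilon$, so $\xi_{v+w}=\xi^j+h_\epsilon\eta+O(\epsilon)$. Since $\phi(\xi^j)=0$ and $\phi$ is $5$-Lipschitz on $\Gamma$, it follows that $\phi(\xi_{v+w})\le25h_\epsilon+O(\epsilon)$ there. Using periodicity again,
\[
\limsup_{\epsilon\to0}\int_{R\setminus\tilde R}\phi(\xi_{v+w})\le6\gamma|R|+25\gamma|R| .
\]

Let $\tilde v-v$ be the sum of the functions $w$, and let $\tilde O$ be the union of the sets $\tilde R$, over all the cubes. For small $\epsilon$ we have $\tilde v\in\cV$, $\|\tilde v-v\|_\infty<\delta$, $z_{\tilde v}(\tilde O)\subset U$, $|\tilde O|\le\mu|O|$, and
\[
\int_{O\setminus\tilde O}\phi(\xi_{\tilde v})\le6\gamma+32\gamma|O| .
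\]
The right side is less than $\delta$ if $\gamma$ was chosen small enough.
\end{proof}

\begin{lem}\label{dense}
Every $v\in\cV$ is a uniform limit of elements of $\cV$ along which $J\to0$.
\end{lem}

\begin{proof}
Let $v_0=v$ and $O_0=\Omega_T$. Given $\delta>0$, obtain $(v_{k+1},O_{k+1})$ from $(v_k,O_k)$ by Lemma \ref{step}. We take $\mu=1$ for $k=0$, and $\mu=1/2$ for $k\ge1$, as Proposition \ref{open}(a) allows. The later steps do not change $\xi_{v_{k+1}}$ on $O_k\setminus O_{k+1}$. So after $m$ steps,
\[
\|v_m-v\|_\infty\le m\delta,\qquad J(v_m)\le m\delta+6\cdot2^{1-m}|\Omega_T| .
\]
Take $\delta=m^{-2}$ and let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be the closure of $\cV$ in $C(\bar\Omega_T;\R^3)$; it is a complete metric space. For $v\in\cV$, the function $u_v-u_0$ has compact support in $\Omega_T$. Its derivatives are bounded independently of $v$, because $Du_v=\cA\xi_v+E_v$ with $z_v\in\Sigma$, and $\partial_tu_v=\dv(\cC v_t)$ with $\|Dv_t\|_\infty<1$.

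Uniform convergence of potentials implies convergence of $u_v$ and $z_v$ in the sense of distributions. The set $\Gamma\times\{|E|\le r\}$ is compact and convex, and it contains $\Sigma$ by Proposition \ref{open}(b). The Arzel\`a--Ascoli theorem and weak* compactness therefore give the following.
\begin{itemize}
\item[(i)] For $v\in X$, the map $u_v$ is Lipschitz, with a constant independent of $v$, and equals $u_0$ on $\partial\Omega_T$. Moreover, $\xi_v\in\Gamma$ and $|E_v|\le r$ almost everywhere.
\item[(ii)] If $v_k\to v$ in $X$, then $u_{v_k}\to u_v$ weakly* in $W^{1,\infty}$ and $\xi_{v_k}\to\xi_v$ weakly* in $L^\infty$.
\end{itemize}

Thus $J(v)=6|\Omega_T|-\|\xi_v\|_{L^2}^2$ is nonnegative and upper semicontinuous on $X$. The sets $\{v\in X:J(v)<1/k\}$ are open, and they are dense by Lemma \ref{dense}. By Baire's theorem, their intersection $X_0=\{v\in X:J(v)=0\}$ is dense in $X$. For $v\in X_0$ we have $\xi_v\in\{\xi^1,\dots,\xi^6\}$ almost everywhere. By (i) and Lemma \ref{reduce}, $u_v$ is then a Lipschitz weak solution of \eqref{ibvp}. By (ii), for every $\bar v\in X$ the map $u_{\bar v}$ is a weak* limit of such solutions.

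It remains to find $\bar v\in X$ for which $u_{\bar v}$ is not a weak solution. The open set $\Sigma$ contains $z_0=(p^1,0)$. Hence $\bar v=\psi e_1\in\cV$ for any nonzero $\psi\in C_c^\infty(\Omega_T)$ of small enough $C^2$ norm. The matrix
$\cC e_1=\left(\begin{smallmatrix}-4&2\\0&-2\end{smallmatrix}\right)$
is invertible, so the smooth map
\[
\bar u=u_{\bar v}=u_0+(\cC e_1)D\psi
\]
is not identically $u_0$. If $\bar u$ were a weak solution, testing the equation with $\bar u_t\in C_c^\infty(\Omega_T;\R^2)$ would give
\[
\int_{\Omega_T}|\bar u_t|^2=-\int_{\Omega_T}\partial_t\big[F(D\bar u)\big]=0,
\]
since $\bar u=u_0$ near both $t=0$ and $t=T$. Then $\bar u\equiv u_0$, a contradiction.
\end{proof}

\begin{remk}
The solutions can also be taken nowhere $C^1$, as in \cite{Y3,GKY}. Decrease $r$ at the outset so that the closed balls of radius $r$ about the $A_j$ are disjoint. For each $j$ and each ball $W\subset\Omega_T$ with rational centre and radius, the set $\{v\in X:\xi_v=\xi^j\text{ a.e. in }W\}$ is closed by (ii). It does not meet $\cV$, by Proposition \ref{open}(b), so it is nowhere dense. Removing these countably many sets from $X_0$ leaves a dense subset of $X$. For $v$ in that subset, $Du_v$ takes values in at least two of the six balls, each on a set of positive measure, in every nonempty open subset of $\Omega_T$.
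\end{remk}

\begin{thebibliography}{99}

\bibitem{DM} B. Dacorogna and P. Marcellini, \emph{Implicit Partial Differential Equations}, Birkh\"auser, Boston, 1999.

\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi, Jr., \emph{On admissibility criteria for weak solutions of the Euler equations}, Arch. Ration. Mech. Anal. \textbf{195} (2010), 225--260.

\bibitem{Ev} L. C. Evans, \emph{Quasiconvexity and partial regularity in the calculus of variations}, Arch. Ration. Mech. Anal. \textbf{95} (1986), 227--252.

\bibitem{GKY} B. Guo, S. Kim and B. Yan, \emph{Irregular diffusions and loss of regularity in polyconvex gradient flows}, arXiv:2601.01035.

\bibitem{KY} S. Kim and B. Yan, \emph{Convex integration and infinitely many weak solutions to the Perona--Malik equation in all dimensions}, SIAM J. Math. Anal. \textbf{47} (2015), 2770--2794.

\bibitem{Ki} B. Kirchheim, \emph{Rigidity and Geometry of Microstructures}, Lecture Notes 16, Max Planck Institute for Mathematics in the Sciences, Leipzig, 2003.

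\bibitem{KMS} B. Kirchheim, S. M\"uller and V. \v Sver\'ak, \emph{Studying nonlinear PDE by geometry in matrix space}, in Geometric Analysis and Nonlinear Partial Differential Equations, Springer, Berlin, 2003, 347--395.

\bibitem{MRS} S. M\"uller, M. O. Rieger and V. \v Sver\'ak, \emph{Parabolic systems with nowhere smooth solutions}, Arch. Ration. Mech. Anal. \textbf{177} (2005), 1--20.

\bibitem{MS} S. M\"uller and V. \v Sver\'ak, \emph{Convex integration for Lipschitz mappings and counterexamples to regularity}, Ann. of Math. (2) \textbf{157} (2003), 715--742.

\bibitem{Sz} L. Sz\'ekelyhidi, Jr., \emph{The regularity of critical points of polyconvex functionals}, Arch. Ration. Mech. Anal. \textbf{172} (2004), 133--152.

\bibitem{Y1} B. Yan, \emph{Convex integration for diffusion equations}, arXiv:1804.07624.

\bibitem{Y2} B. Yan, \emph{Convex integration for diffusion equations, II: Lipschitz solutions for polyconvex gradient flows}, arXiv:1901.05989.

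\bibitem{Y3} B. Yan, \emph{On nonuniqueness and nonregularity for gradient flows of polyconvex functionals}, arXiv:2205.05814.

\bibitem{Y4} B. Yan, \emph{The $\tau_N$-configurations and polyconvex gradient flows}, arXiv:2306.11954.

\bibitem{Zh} K. Zhang, \emph{Existence of infinitely many solutions for the one-dimensional Perona--Malik model}, Calc. Var. Partial Differential Equations \textbf{26} (2006), 171--199.

\end{thebibliography}

\end{document}
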